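\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\load}{\operatorname{load}}

\title{Lossless Derandomization for Shortest Paths and Distance Oracles\\ with a Single Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Many shortest path algorithms choose $r$ of the $n$ vertices as centers and search from every vertex until the search meets a center. Random centers give searches, or balls, of expected size $O(n/r)$. Yan \cite{Yan} showed that a deterministic algorithm can match this on average, for every fixed power of the ball size. That algorithm runs greedy set cover in phases, doubling the balls and halving the budget of centers from one phase to the next.

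We give a simpler proof of Yan's theorem, with no greedy choice, no doubling and no priority queue. The balls grow in turn and bid on the vertices they reach, and a vertex becomes a center when its bids reach one fixed threshold. A single estimate bounds both the cost of the balls and the number of centers.

We also recover the two applications in \cite{Yan}: deterministic undirected single-source shortest paths in $O(m\sqrt{\log n\log\log n})$ time, and a deterministic Thorup-Zwick oracle with the size and preprocessing time of the randomized one.
\end{abstract}

\section{Introduction}

Let $G$ be an undirected graph with $n$ vertices, $m$ edges and non-negative real weights. Dijkstra's algorithm with Fibonacci heaps \cite{FT} finds all distances from a source in $O(m+n\log n)$ time. Duan, Mao, Shu and Yin \cite{DMSY23} improved on this for sparse graphs with a randomized $O(m\sqrt{\log n\log\log n})$ algorithm.\footnote{Throughout, $\log x$ stands for $\max\{1,\log_2x\}$, and $O_p(\cdot)$ hides factors that depend only on $p$.}

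Its only random step is the choice of a set $R$ of centers. The ball $B(v)$ consists of the vertices strictly closer to $v$ than every center, and both $R$ and the balls should be small. Sampling $r$ centers gives balls of expected size $O(n/r)$. The usual deterministic substitute, a greedy hitting set for balls fixed in advance, loses a logarithmic factor. Yan \cite{Yan} removed this loss by continuing to grow only the balls that have not yet been hit.

We give a simpler proof of Yan's result. We first state the case needed for shortest paths. The general statement, for arbitrary balls and any power of their size, is Theorem~\ref{thm:main} in Section~\ref{sec:balls}.

\begin{theorem}[\cite{Yan}]\label{thm:graph}
Given a connected graph of constant degree and an integer $1\le r\le n$, one can deterministically find $r$ centers for which $\sum_v|B(v)|\log|B(v)|=O((n^2/r)\log(n/r))$. The centers and the balls are computed in $O((n^2/r)\log(n/r))$ time.
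\end{theorem}

Yan's proof is organized in phases. Each phase doubles the unhit balls, and then repeatedly takes a vertex lying in the most unhit balls until a prescribed fraction of them is hit. One geometric series counts the centers, a second bounds the cost, and a bucket queue finds the best vertex.

We replace this by one local rule: \emph{a ball bids $j^p$ on its $j$-th vertex, and a vertex becomes a center when the bids of the unhit balls on it reach $T$.} Here $x^p$ is the cost of a ball of size $x$, and $T$ never changes. If $C$ is the total cost of the balls, the analysis is the chain
\[
|R|\cdot T\;\le\;C\;\le\;r\cdot T .
\]
The first inequality is immediate from the rule, and the second is a telescoping sum. Candidate centers are never compared with each other, so counters and lists suffice for the implementation.

Both applications in \cite{Yan} follow, as we show in Sections~\ref{sec:sssp} and~\ref{sec:oracle}.

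\begin{theorem}[\cite{Yan}]\label{thm:sssp}
Single-source shortest paths in undirected graphs with non-negative weights can be computed deterministically in $O(m\sqrt{\log n\log\log n})$ time in the comparison-addition model.
\end{theorem}

\begin{theorem}[\cite{Yan}]\label{thm:oracle}
For every integer $k\ge1$, a deterministic algorithm running in $O(kn^{1/k}(m+n\log n))$ time builds a Thorup-Zwick oracle with stretch $2k-1$, size $O(kn^{1+1/k})$ and query time $O(k)$.
\end{theorem}

Our contribution is the selection rule and its analysis. The problem formulation, the idea of growing only unhit balls, and the reductions to the two applications are Yan's.

\subsection{Other Related Works}

\paragraph{Hitting Sets and Facility Location.} Roditty, Thorup and Zwick \cite{RTZ} derandomized the Thorup-Zwick oracle \cite{TZ} with a logarithmic loss in time. Kadria \cite{Kadria} extended Yan's phases to weighted balls, using a heap for the greedy choice, in order to approximate the girth.

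We borrow the bidding mechanism from facility location \cite{JV,JMMSV}. In the first algorithm of Jain, Mahdian, Markakis, Saberi and Vazirani \cite{JMMSV}, a facility opens when the offers of the unconnected clients cover its price, and connected clients withdraw their offers. A client there offers most to its nearest facilities. Our bids increase with the rank of the vertex, and the analysis uses neither a metric nor a linear program.

\paragraph{Single-Source Shortest Paths.} Theorem~\ref{thm:sssp} now also follows from the recursive algorithm of \cite{DMSY26} for directed graphs. Faster randomized algorithms for undirected graphs appear in the recent preprints \cite{KR,GH}.

\section{Hitting Growable Balls with One Threshold}\label{sec:balls}

We recall the problem from \cite{Yan}. We have $n$ vertices and $m$ sets $B_1,\dots,B_m$, called balls, all empty at first. To \emph{grow} a ball of size less than $n$ is to have an adversary add a new vertex of its choice to that ball. A ball is \emph{hit} if it contains a center. We must grow the balls and choose at most $r$ centers so that all balls are hit. The cost is $\sum_i|B_i|^p$, where $p\ge1$ is a constant.

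Our algorithm grows the unhit balls in turn, one vertex at a time. When a ball receives its $j$-th vertex, it places a \emph{bid} of $j^p$ on that vertex. At any moment, define
\[
\load(v)=\text{the sum of the bids placed on $v$ by balls that are currently unhit}.
\]
In particular, a center has load $0$.

To see why a fixed threshold $T$ on the loads works, take $p=1$. The loads sum to at most $nT$, and an unhit ball of size $j$ accounts for about $j^2/2$ of this. So only $O(nT/j^2)$ balls ever grow beyond size $j$, and these numbers have a convergent sum. Equal bids would give a harmonic sum here, and with it a logarithmic loss.

\begin{algorithm}[H]
\caption{Selecting at most $r$ centers}\label{alg:bid}
\begin{algorithmic}[1]
\State $b\gets\lceil 4p(p+1)n/r\rceil$, \quad $T\gets 2mb^p/r$, \quad $R\gets\emptyset$.
\For{round $j=1,\dots,n$}
    \For{each ball $B$ that is unhit when its turn comes}
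        \State Grow $B$, and let it bid $j^p$ on its new vertex $v$.
        \State If $\load(v)\ge T$, add $v$ to $R$.
    \EndFor
\EndFor
\State \Return $R$, or any single vertex if $R=\emptyset$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:main}
For every $p\ge1$ and $1\le r\le n$, and against any adversary, one can deterministically hit all balls with at most $r$ centers, at cost $O_p(m(n/r)^p)$ and in time $O_p(r+mn/r)$.
\end{theorem}

\begin{proof}
If $m<r$, grow each ball once and take the vertices obtained. Otherwise run Algorithm~\ref{alg:bid}.\footnote{The proof holds for real $p$. To work only with integers of $O_p(\log(mn))$ bits, round $p$ up. By the power mean inequality, the cost bound for $\lceil p\rceil$ implies the one for $p$.} A ball that is unhit after round $n$ contains every vertex. This happens only if $R=\emptyset$, and then any vertex hits all balls. So the output hits all balls. Let $C=\sum_i|B_i|^p$ be the final cost. Since $rT=2mb^p=O_p(m(n/r)^p)$, the bounds on the centers and on the cost both follow from
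\[
|R|\cdot T\le C\le rT.
\]

\emph{First inequality.} When $v$ joins $R$, the unhit balls containing $v$ have bid at least $T$ on it in total, and each of these bids is at most the cost of its ball. These balls are now hit, so no ball is counted for two centers.

\emph{Second inequality.} After each turn every load is below $T$, because a turn raises at most one load, and that load drops to $0$ if it reaches $T$. Let $u_j$ be the number of unhit balls after round $j$. Each of them contributes $1^p+\dots+j^p\ge j^{p+1}/(p+1)$ to the loads, so
\[
u_j\le\frac{(p+1)\,nT}{j^{p+1}}.
\]
Growth up to size $b$ costs at most $mb^p$ in total. For $j\ge b$, at most $u_j$ balls grow from size $j$ to $j+1$. Each adds at most $p(j+1)^{p-1}\le 2pj^p/(j+1)$ to the cost, since $j\ge2p$ gives $(1+1/j)^p\le\sqrt e<2$. Therefore
\[
C\le mb^p+2p(p+1)\,nT\sum_{j\ge b}\frac1{j(j+1)}
= mb^p+\frac{2p(p+1)\,nT}{b}\le\frac{rT}2+\frac{rT}2 .
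\]

\emph{Running time.} Keep the balls in a cyclic list, and drop a hit ball when its turn comes. Each vertex stores its load, whether it is a center, and the balls containing it. When a vertex becomes a center, we scan these balls once. When a ball becomes hit, we scan it once to subtract its bids. This takes $O_p(n+\sum_i|B_i|)$ time. We have $n\le mn/r$, and $\sum_i|B_i|\le m(C/m)^{1/p}\le2mb$ by the power mean inequality.
\end{proof}

For shortest paths we need the cost function $x\log x$.

\begin{corollary}\label{cor:log}
For $p=2$, the balls in Theorem~\ref{thm:main} satisfy $\sum_i|B_i|\log|B_i|=O(m(n/r)\log(n/r))$.
\end{corollary}

\begin{proof}
Sum the inequality $x\log x\le x\log b+x^2/b$ over the ball sizes, using $\sum_i|B_i|\le2mb$ and $\sum_i|B_i|^2\le2mb^2$.
\end{proof}

We remark that weighted balls, as in \cite{Kadria}, need no new argument or data structure. If $B_i$ has weight $w_i>0$, multiply its bids by $w_i$ and replace $m$ by $W=\sum_iw_i$ in the definition of $T$. The same two inequalities give $|R|\le r$ and $\sum_iw_i|B_i|^p\le2Wb^p$.

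\section{Preliminaries for the Applications}

From now on, $n$ and $m$ count the vertices and edges of a simple undirected graph $G=(V,E)$. We write $l(u,v)\ge0$ for the weight of an edge, $d(u,v)$ for distance, and $d(v,S)=\min_{w\in S}d(v,w)$, with $d(v,\emptyset)=\infty$. Weights are only added and compared, at unit cost. Components can be treated separately, so we assume that $G$ is connected.

\paragraph{Degree Reduction.} Replacing a vertex by a path of zero-weight edges, and spreading its edges along the path, preserves distances. In linear time this gives either a graph with $O(m)$ vertices and constant degree, or a graph with $O(n)$ vertices and degree $O(m/n)$. As in \cite{Yan}, we use the first form for shortest paths and the second for distance oracles.

\section{Application to Undirected Single-Source Shortest Paths}\label{sec:sssp}

\subsection{Bundle Dijkstra}

Recall that $B(v)=\{w: d(v,w)<d(v,R)\}$. Like \cite{Yan}, we use the deterministic second stage of \cite{DMSY23}, which takes the centers as input.

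\begin{lemma}[{\cite[Section 3.2]{DMSY23}}]\label{lem:bundle}
Consider a constant-degree graph on $N$ vertices and a set $R$ containing the source $s$. Suppose that for each $v\notin R$ we are given a nearest center, the ball $B(v)$, and the distances from $v$ to these vertices. Then all distances from $s$ can be computed deterministically in $O(N+|R|\log N+\sum_v|B(v)|)$ time.
\end{lemma}

\subsection{Derandomization}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Apply Theorem~\ref{thm:main} with $p=2$ and one growable ball $L(v)$ for each vertex $v$. To grow $L(v)$, extract one more vertex in Dijkstra's algorithm from $v$. This search touches $O(|L(v)|)$ vertices. Keeping them in balanced search trees, it takes $O(|L(v)|\log|L(v)|)$ time. By Corollary~\ref{cor:log}, these quantities sum to $O((n^2/r)\log(n/r))$.

Add arbitrary centers until there are exactly $r$. The list $L(v)$ contains a center. Its first center is a nearest one, and all of $B(v)$ precedes it. So $B(v)\subseteq L(v)$, and the ball, the nearest center and their distances can be read from $L(v)$.
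\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sssp}]
Pass to a constant-degree graph on $N=O(m)$ vertices, and let $h=\sqrt{\log n/\log\log n}$. Run the construction above with $r=\lceil N/h\rceil$, adding $s$ to $R$ before reading off the balls. Then apply Lemma~\ref{lem:bundle}. The total time is $O(Nh\log h+(N/h)\log N)=O(m\sqrt{\log n\log\log n})$.
\end{proof}

\section{Application to Approximate Distance Oracles}\label{sec:oracle}

\subsection{Thorup-Zwick Oracle}

Take any sets $V=A_0\supseteq\dots\supseteq A_{k-1}\supsetneq A_k=\emptyset$, and let $B_i(v)=\{w\in A_i: d(v,w)<d(v,A_{i+1})\}$. For each $v$ and each $i<k$, the oracle stores a vertex of $A_i$ nearest to $v$, the set $B_i(v)$, and the distances from $v$ to these vertices. Thorup and Zwick \cite{TZ} show that $O(k)$ lookups in this data give an estimate of $d(u,v)$ between $d(u,v)$ and $(2k-1)d(u,v)$.

A dictionary on $t$ keys with linear size and constant lookup time can be built deterministically in $O(t\log t)$ time \cite{HMP}. So it suffices to produce the data of each level, with $\sum_v|B_i(v)|=O(n^{1+1/k})$, in $O(n^{1/k}(m+n\log n))$ time.

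\subsection{Derandomization}

Fix a nonempty set $A\subseteq V$. Each $v\in V$ orders the vertices $w\in A$ lexicographically by the pair $(d(v,w),w)$, and has a growable ball $L(v)$ that receives them in this order. We grow these balls by the method of \cite{RTZ}, restricted to the unhit balls as in \cite{Yan}. We include a proof for completeness.

\begin{lemma}\label{lem:grow}
Suppose that all degrees are $O(m/n)$. When Algorithm~\ref{alg:bid} is run on the balls $L(v)$ with ground set $A$, all new vertices and their distances can be supplied in $O((m/n+\log n)\sum_v|L(v)|)$ total time.
\end{lemma}

\begin{proof}
At the start of a round, let $U$ be the set of vertices whose balls are unhit. These balls all have the same size. For every $v\in U$ we compute $\kappa(v)=\min\{(d(v,w),w): w\in A\setminus L(v)\}$ as follows.
\begin{itemize}
\item If $v\in A\setminus L(v)$, give $v$ the label $(0,v)$.
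\item For each neighbor $u$ with $L(u)\not\subseteq L(v)$, give $v$ the label $(l(u,v)+d(u,w),w)$, where $w$ is the first vertex of $L(u)$ outside $L(v)$.
\item For each neighbor $u$ with $L(u)\subseteq L(v)$, create an arc from $u$ to $v$. Here $L(u)$ is unhit as well, so $u\in U$ and $L(u)=L(v)$ as sets.
\end{itemize}
Labels travel along arcs, and an arc adds its weight to the first coordinate. One run of Dijkstra's algorithm on $U$ finds the least label that can reach each vertex. We claim that for $v$ this is $\kappa(v)$.

If $(x,w)$ reaches $v$, then $x\ge d(v,w)$, and $w\notin L(v)$ because arcs join equal sets. So $(x,w)\ge\kappa(v)$. Conversely, let $\kappa(v)=(d(v,w),w)$. Follow a shortest path from $v$ towards $w$ for as long as its edges are reversed arcs, and let $y$ be the vertex where we stop. Then $y\in U$ and $w\notin L(y)=L(v)$. If $y=w$, then $y$ was given the label $(0,w)$. Otherwise the next vertex $u$ on the path has $L(u)\not\subseteq L(y)$. Since $L(u)$ is a prefix of the order of $u$, its first vertex outside $L(y)$ comes no later than $w$ in that order. In both cases $y$ was given a label at most $(d(y,w),w)$, which reaches $v$ as a label at most $\kappa(v)$.

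To find the first vertex of $L(u)$ outside $L(v)$, keep a pointer into $L(u)$ for each ordered pair of neighbors $(u,v)$. It only moves past members of $L(v)$, so it moves at most $|L(v)|$ times over all rounds, at constant cost per move.\footnote{Membership in $L(v)$ is kept in a lazily initialized table indexed by $V\times A$ \cite[Exercise 2.12]{AHU}. Only $O(\sum_v|L(v)|)$ cells are written, and the table is not part of the oracle.} The rest of a round takes $O(|U|(m/n+\log n))$ time with a Fibonacci heap. Each $v$ belongs to $U$ in at most $|L(v)|+1\le2|L(v)|$ rounds, where $|L(v)|$ is the final size.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
Reduce the degrees to $O(m/n)$. Let $i\le k-2$, and suppose that $1\le|A_i|\le n^{1-i/k}$, as holds for $i=0$. Run Algorithm~\ref{alg:bid} on the $n$ balls $L(v)$ with
\[
A=A_i,\qquad p=1,\qquad r=\min\{|A_i|,\,n^{1-(i+1)/k}\},
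\]
and let $A_{i+1}$ be its output. By Theorem~\ref{thm:main}, $1\le|A_{i+1}|\le n^{1-(i+1)/k}$ and $\sum_v|L(v)|=O(n|A_i|/r)=O(n^{1+1/k})$. By Lemma~\ref{lem:grow}, the time is $O(n^{1/k}(m+n\log n))$. The first center in $L(v)$ is a vertex of $A_{i+1}$ nearest to $v$, and all of $B_i(v)$ precedes it, so both can be read from $L(v)$.

In the last level, $B_{k-1}(v)=A_{k-1}$ has at most $n^{1/k}$ vertices. Running Dijkstra's algorithm from each of them stays within the same bounds.
\end{proof}

\end{document}
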